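\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
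\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fields of moduli of generic \\ polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimura proved that a generic polarized abelian variety has a model over its field of moduli when its dimension is odd, and has none when its dimension is even and the polarization is principal. We settle the question for every polarization, also allowing real multiplication by the integers of any totally real field. In even dimension the answer depends only on the elementary divisors of the polarization at the primes above $2$. We also show that the Mestre obstruction vanishes on the Hilbert modular surface of discriminant $D$ exactly when $D$ is a square modulo $16$.
\end{abstract}

\maketitle

\section{Introduction}

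Let $(A,\lambda)$ be a polarized complex abelian variety of dimension $g$. Its \emph{field of moduli} is the residue field of the corresponding point of the coarse moduli space over $\Q$, and $(A,\lambda)$ is \emph{generic} if this is the generic point. Every field of definition contains the field of moduli. In 1972 Shimura \cite{Shi72} proved that a generic $(A,\lambda)$ has a model over its field of moduli if $g$ is odd, and that it has none if $g$ is even and $\lambda$ is principal. His theorems leave open the case of a non-principal polarization in even dimension, and the same question for abelian varieties with real multiplication.

In this paper we answer both questions. Let $F$ be a totally real field of degree $d$ with ring of integers $\calO$, and let $g=nd$. We consider triples $(A,\lambda,\iota)$, where $\iota\colon\calO\hookrightarrow\End(A)$ has image fixed by the Rosati involution. There are unique nonzero ideals $\fa_1\supset\dots\supset\fa_n$ such that $\ker\lambda\cong\bigoplus_i(\calO/\fa_i)^2$, and we call $\fa=(\fa_1,\dots,\fa_n)$ the \emph{type} of the triple. Fields of moduli and generic triples are defined as above, using the moduli space of triples of type $\fa$.

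Given a prime $\fp$ of $F$, cut the sequence $v_\fp(\fa_1)\le\dots\le v_\fp(\fa_n)$ wherever it jumps by at least $2$. We call the pieces the \emph{runs} of $\fa$ at $\fp$. A run is \emph{simple} if it has no repeated entry. Consider the following condition:
\begin{equation}\tag{$\star$}\label{eq:star}
\text{$\fa$ has a simple run of odd length at some prime $\fp$ with $F_\fp=\Q_2$.}
\end{equation}

\begin{thm}\label{thm:main}
For any totally real field $F$ and any type $\fa$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A generic triple of type $\fa$ has a model over its field of moduli.
\item Every triple of type $\fa$ with automorphism group $\{\pm1\}$ has a model over its field of moduli.
\item Either $g$ is odd or \eqref{eq:star} holds.
\end{enumerate}
\end{thm}

Thus Shimura's negative result does not extend to all polarizations. We spell out the cases $F=\Q$ and $n=1$.

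\begin{cor}[Arbitrary polarizations]\label{cor:siegel}
Let $g$ be even. A generic polarized abelian variety of type $(d_1,\dots,d_g)$ has a model over its field of moduli if and only if the sequence $v_2(d_1),\dots,v_2(d_g)$ has a simple run of odd length. For a surface of type $(1,t)$ this means that $4\mid t$.
\end{cor}

For example, there is a model for the types $(1,1,1,4)$ and $(1,2,4,16,16,16)$. There is none for $(1,1,4,4)$, $(1,2,4,8)$ or $(1,1,1,4,4,4)$.

\begin{cor}[Hilbert--Blumenthal abelian varieties]\label{cor:hilbert}
Let $g=[F:\Q]$. Whatever its polarization, a generic triple of dimension $g$ has a model over its field of moduli if and only if $g$ is odd or $F$ embeds in $\Q_2$.
\end{cor}

\subsection{The Mestre obstruction on Hilbert modular surfaces}
Let $D>0$ be a nonsquare discriminant, not necessarily fundamental. The Hilbert modular surface $Y_-(D)$ is the coarse moduli space of principally polarized abelian surfaces with real multiplication by the quadratic order $\calO_D$. Its generic point is the Jacobian of a genus $2$ curve. Mestre \cite{Mes} attaches to this curve a conic over $\Q(Y_-(D))$, which has a rational point exactly when the curve has a model over that field.

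Cowan, Frengley and Martin \cite{CFM} proved that the conic has a rational point if $D$ is fundamental and $D\equiv1\pmod 8$. They also put it in diagonal form for $14$ fundamental discriminants, extending \cite{CM}. We decide the question for all $D$.

\begin{thm}\label{thm:mestre}
The Mestre conic has a point over $\Q(Y_-(D))$ if and only if $D$ is a square modulo $16$. In particular, it has no point for any fundamental discriminant $D\not\equiv1\pmod8$.
\end{thm}

\subsection{The index of the obstruction}
Let $\calM$ be the moduli stack of triples of type $\fa$, with coarse space $M$. For a field $k\subset\C$, the obstruction to defining the generic triple over $k(M)$ is a class $\alpha_k\in\Br(k(M))[2]$. By \cite[\S\S4 and 6]{BRV}, the essential dimension of $\calM_k$ is $\dim M$ plus the index of $\alpha_k$. For principal polarizations and $F=\Q$, Fakhruddin \cite[Appendix]{BRV} showed that the index is the largest power of $2$ dividing $g$. In general it can be much smaller.

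\begin{thm}\label{thm:index}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $F=\Q$, and let the type $(d_1,\dots,d_g)$ satisfy $4\nmid d_g/d_1$. Let $m$ be the greatest common divisor of the multiplicities in the sequence of odd parts of the $d_i$. Then the index of $\alpha_\C$ is the largest power of $2$ dividing $\gcd(g,2m)$.
\item Let $g=[F:\Q]$ and suppose $\sqrt2\notin F$. Then $\alpha_\Q$ has index $1$ in the cases listed in Corollary~\ref{cor:hilbert}, and index $2$ otherwise.
\end{enumerate}
\end{thm}

In the situation of (ii) the obstruction is therefore represented by a conic, as it is in genus $2$, however large $g$ is.

\subsection{An outline of the proof of Theorem \ref{thm:main}: Odd line bundles}
The obstruction vanishes exactly when $\calM$ carries a line bundle on which the automorphism $-1$ acts by $-1$. If $g$ is odd, the determinant of the Hodge bundle is one. In Section~\ref{sec:construct} we obtain another from \eqref{eq:star}, by attaching to each simple run a character of order $4$ of the $2$-adic monodromy group.

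For the converse we must account for all line bundles on $\calM$. When $g\ge3$, the known results on cohomology and central extensions of arithmetic groups reduce this to a local calculation with characters, which we make in Section~\ref{sec:higher}. This reduction is not available when $g=2$, since cusp forms contribute to $H^2$. In Section~\ref{sec:surfaces} we instead restrict the line bundle to a suitable Shimura curve.

\subsection{Further remarks}
The characters which we need were known in small rank. Characters of $\SL_2$ over a Dedekind domain were determined by Boylan and Skoruppa \cite{BoS}, and those of the paramodular groups of degree $2$ by Gritsenko and Hulek \cite{GH}. Noguchi \cite{Nog} studied the multiplier systems of half-integral weight for $\SL_2(\calO)$. Lemmas~\ref{lem:character} and \ref{lem:local} overlap with these works when $n\le2$.

The idea that a prime of degree one above $2$ can remove the obstruction is due to \cite{CFM}. There it is used to divide the Weierstrass points into two rational triples, which gives a divisor of odd degree on the Mestre conic. Our use of Shimura curves rests on the work of Jordan \cite{Jor} and Jordan--Livn\'e \cite{JL}.

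Apart from Theorem~\ref{thm:mestre} we treat only maximal orders, and we do not determine the index of a nonzero obstruction in general.

\section{Background}

\subsection{Moduli of polarized abelian varieties}\label{sec:moduli}
Let $(A,\lambda,\iota)$ have type $\fa$ and put $L=H_1(A,\Z)$. The Riemann form is $\Tr_{F/\Q}\circ\psi$ for a unique alternating $\calO$-bilinear form $\psi$ with values in the inverse different $\mathfrak d^{-1}$. By \cite[\S1]{Shi63} there is an orthogonal decomposition
\[
L=\bigoplus_{i=1}^n\bigl(\calO e_i\oplus\fa_i\mathfrak d^{-1}e_i^*\bigr),\qquad\psi(e_i,e_i^*)=1.
\]
Hence the triples of type $\fa$ form a smooth, geometrically connected Deligne--Mumford stack $\calM$ over $\Q$, with
\[
\calM(\C)=[\Gamma\backslash\mathfrak H_n^d],\qquad\Gamma=\Sp(L,\psi).
\]
Here $\mathfrak H_n$ is the Siegel half space. The generic automorphism group is $\{\pm1\}$. When $F=\Q$ we write $\calA_{(d_1,\dots,d_g)}$ for $\calM$. This stack is unchanged if all the $d_i$ are divided by $d_1$.

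We put $K_\fp=\Sp(L_\fp,\psi)$ and $K=\prod_\fp K_\fp$. Let $\pi$ be a uniformizer at $\fp$. After multiplying $\psi$ by a scalar, $L_\fp$ is the orthogonal sum of planes $\calO_\fp e_i\oplus\calO_\fp f_i$ with $\psi(e_i,f_i)=\pi^{v_\fp(\fa_i)}$.

For a nonsquare discriminant $D>0$, let $\calM_D$ be the stack of principally polarized abelian surfaces with a Rosati-fixed action of $\calO_D$ which extends to no larger order. Here too there is a single lattice up to isomorphism, namely $\calO_D^2$ with $\psi=\det/\sqrt D$; see \cite[\S4]{McM}. So $\calM_D$ has the properties just listed. Its coarse space is $Y_-(D)$.

\subsection{Odd sheaves}
Let $\calM$ be one of these stacks, or the stack of abelian surfaces with multiplication by a maximal order in an indefinite quaternion division algebra over $\Q$. Every object has the automorphism $-1$, which therefore acts on every coherent sheaf on $\calM$. We say that a sheaf is \emph{odd} if this action is multiplication by $-1$. The rank of a sheaf means its generic rank. The next lemma is standard.

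\begin{lemma}\label{lem:odd}
Let $k\subset\C$. The ranks of the odd coherent sheaves on $\calM_k$ are the nonnegative multiples of the index of $\alpha_k$. Moreover, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\alpha_k=0$.
\item There is an odd line bundle on $\calM_k$.
\item For every field $k'\supset k$, each point of $M(k')$ with automorphism group $\{\pm1\}$ lifts to $\calM(k')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the open subset of $M$ where the automorphism group is $\{\pm1\}$, the stack $\calM$ is a $\mu_2$-gerbe. Its fibre at a $k'$-point has a class in $H^2(k',\mu_2)=\Br(k')[2]$, which vanishes if and only if the point lifts. Odd sheaves on the fibre are the twisted vector spaces for this class, so their ranks are the multiples of its index. This gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is clear.

An odd sheaf on the generic fibre extends to an odd coherent sheaf on $\calM_k$, by taking a large coherent subsheaf of its direct image. This proves the first assertion. If the extension has rank one, its double dual is invertible because $\calM_k$ is smooth. Hence (i)$\Rightarrow$(ii).
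\end{proof}

The Hodge bundle is odd of rank $g$. Over $\overline\Q$ it is the sum of odd bundles of rank $n$, one for each embedding $\tau\colon F\to\R$. We write $\omega_\tau\in H^2(\calM(\C),\Z)=H^2(\Gamma,\Z)$ for their first Chern classes.

\subsection{Cohomology and central extensions}
Let $G=\Sp(L\otimes\Q,\psi)$, viewed as a group over $F$, and let $\widetilde\Gamma$ be the preimage of $\Gamma$ in the universal cover of $G(F\otimes\R)=\Sp_{2n}(\R)^d$. This is a central extension of $\Gamma$ by $\bigoplus_\tau\Z z_\tau$. For a suitable choice of the generators $z_\tau$, its class is $(\omega_\tau)_\tau$. The corresponding $d$ classes span the second continuous cohomology of $G(F\otimes\R)$.

For an irreducible lattice in a connected semisimple Lie group with finite centre and no compact factors, restriction from continuous cohomology with complex coefficients is an isomorphism in degrees below the real rank. This sharpening of Borel's stability theorem is \cite[Theorem~C]{BS}. Our group has real rank $g$, so we have the following.

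\begin{prop}\label{prop:H2}
If $g\ge3$, the classes $\omega_\tau$ span $H^2(\Gamma,\Q)$.
\end{prop}

Let $\widetilde K$ and $\widetilde K_\fp$ be the preimages of $K$ and $K_\fp$ in the metaplectic double cover of the adelic points of $G$, and let $z$ be the nontrivial element of the kernel of the cover. A character $\chi$ is \emph{genuine} if $\chi(z)=-1$. The adelic cover splits over $G(F)$, which gives a homomorphism $\widetilde\Gamma\to\widetilde K$ lifting $\Gamma\to K$ and sending each $z_\tau$ to $z$.

\begin{prop}[Bass--Milnor--Serre, Serre, Deligne]\label{prop:deligne}
If $g\ge2$, the groups $K$ and $\widetilde K$ are the profinite completions of $\Gamma$ and $\widetilde\Gamma$ respectively.
\end{prop}

For $\Gamma$ this is strong approximation together with the congruence subgroup property \cite{BMS,Ser}, the congruence kernel being trivial since $F$ has a real place. For $\widetilde\Gamma$ it then follows from Deligne's theorem \cite{Del} that every subgroup of finite index contains the elements $\sum b_\tau z_\tau$ with $\sum b_\tau$ even.

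\section{The line bundle associated to a simple run}\label{sec:construct}

For a $2\times2$ matrix $X$ we write $\overline X=\tr X-X$. Let $\rho=\bigl(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\bigr)\in\mathrm M_2(\F_2)$, so that $\F_2[\rho]=\F_4$ and $\overline\rho=\rho+1$. Each $X\in\mathrm M_2(\F_2)$ is uniquely $X^++X^-$, with $X^+\rho=\rho X^+$ and $X^-\rho=\overline\rho X^-$. The two summands are orthogonal for the quadratic form $\det$, whose polar form is $\tr(\overline XX')$. Note that
\begin{equation}\label{eq:plus}
X\rho+\overline\rho X=X^+.
\end{equation}

Recall the character $\delta\colon\SL_2(\Z/4)\to\Z/4$ taking $T=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ to $1$. It takes the value $2$ on $T^2$, on the transpose of $T^2$, and on $-1$. These generate the kernel of reduction modulo $2$, so
\begin{equation}\label{eq:delta}
\delta(1+2Y)=2\tr(\rho Y).
\end{equation}
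Since $\SL_2(\Z/4)$ is generated by conjugates of $T$, conjugation by $\mathrm{diag}(\nu,1)$ multiplies $\delta$ by $\nu$.

Now let $F_\fp=\Q_2$. For $\nu\in\Z_2^\times$, let $\theta_\nu$ be the similitude of $L_\fp$ which multiplies each $e_i$ by $\nu$ and fixes each $f_i$.

\begin{lemma}\label{lem:character}
Suppose that $\fa$ has a simple run of length $l$ at $\fp$. Then there is a continuous homomorphism $\chi\colon K_\fp\to\Z/4$ such that $\chi(-1)=2l$ and $\chi(\theta_\nu\gamma\theta_\nu^{-1})=\nu\chi(\gamma)$.
\end{lemma}

\begin{proof}
Write $L_\fp=\bigoplus_jL_j$, where $L_j$ is the sum of the planes with $v_\fp(\fa_i)=j$. The run is an interval $J$ of $l$ integers. For $j\in J$ the lattice $L_j$ has rank $2$, and $L_j=0$ for the two integers adjacent to $J$.

Let $\gamma\in K_\fp$ have blocks $\gamma_{jh}\colon L_h\to L_j$. Since $\gamma^{-1}$ is the adjoint of $\gamma$, we have
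\begin{equation}\label{eq:adjoint}
(\gamma^{-1})_{hj}=2^{j-h}\,\overline{\gamma_{jh}}.
\end{equation}
Here the bar is the adjoint for the unimodular forms $2^{-j}\psi|_{L_j}$, which agrees with the earlier notation in rank $2$. In particular $2^{h-j}$ divides $\gamma_{jh}$ for $h>j$. So $\gamma$ is block triangular modulo $2$, and
\[
N=\{\gamma\in K_\fp:\gamma_{jj}\equiv1\bmod2\text{ for all }j\in J\}
\]
is a normal subgroup. We have $K_\fp=NS$, where $S=\prod_{j\in J}\SL(L_j)$.

For $\gamma\in N$ define matrices in $\mathrm M_2(\F_2)$ by
\[
Y_j=\tfrac12(\gamma_{jj}-1),\qquad X_j=\gamma_{j+1,j},\qquad Z_j=\tfrac12\gamma_{j,j+1}.
\]
We use $Y_j$ only for $j\in J$, and set $X_j=Z_j=0$ unless both $j$ and $j+1$ lie in $J$. Let $\gamma'\in N$ have matrices $X_j',Y_j',Z_j'$. The product $\gamma_{jh}\gamma'_{hj}$ is divisible by $2^{|h-j|}$, and block multiplication gives
\[
X_j(\gamma\gamma')=X_j+X_j',\qquad Y_j(\gamma\gamma')=Y_j+Y_j'+Z_jX_j'+X_{j-1}Z'_{j-1}.
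\]
By \eqref{eq:adjoint} we have $X_j(\gamma^{-1})=\overline{Z_j}$ and $Y_j(\gamma^{-1})=\overline{Y_j}$. Taking $\gamma'=\gamma^{-1}$ therefore yields
\begin{equation}\label{eq:trace}
Z_j=\overline{X_j},\qquad\tr Y_j=\det X_j+\det X_{j-1}.
\end{equation}

We claim that
\[
\varepsilon(\gamma)=\sum_{j\in J}\bigl(\tr(\rho Y_j)+\det X_j^+\bigr)\in\F_2
\]
is a homomorphism on $N$. The trace terms contribute to $\varepsilon(\gamma\gamma')-\varepsilon(\gamma)-\varepsilon(\gamma')$ the sum over $j$ of
\[
\tr(\rho\overline{X_j}X_j')+\tr(\rho X_j\overline{X_j'})=\tr\bigl(\overline{X_j}(X_j'\rho+\overline\rho X_j')\bigr)=\tr\bigl(\overline{X_j^+}X_j'^+\bigr),
\]
where we used \eqref{eq:plus} and orthogonality. The determinant terms contribute the same quantity, so the two cancel.

Next, $\varepsilon$ is invariant under conjugation by $s\in\SL(L_j)$ for $j\in J$. This conjugation replaces $Y_j$, $X_j$, $X_{j-1}$ by $sY_js^{-1}$, $X_js^{-1}$, $sX_{j-1}$. If $s$ commutes with $\rho$ modulo $2$, no term of $\varepsilon$ changes. Otherwise $s$ conjugates $\rho$ to $\rho+1$, and multiplication by $s^{\pm1}$ exchanges the $+$ and $-$ summands. Then $\varepsilon$ changes by $\tr Y_j+\det X_j+\det X_{j-1}$, which is zero by \eqref{eq:trace}.

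By \eqref{eq:delta}, the characters $2\varepsilon$ of $N$ and $(s_j)\mapsto\sum\delta(s_j)$ of $S$ agree on $N\cap S$. Hence they extend to a homomorphism $\chi$ on $NS$. We have $\chi(-1)=2\varepsilon(-1)=2l$. Finally, conjugation by $\theta_\nu$ does not change $\varepsilon$, as $\theta_\nu\equiv1\bmod2$, and it multiplies each $\delta(s_j)$ by $\nu$.
\end{proof}

\begin{prop}\label{prop:exists}
If \eqref{eq:star} holds, there is an odd line bundle on $\calM$ defined over $\Q$. The same is true for $\calM_D$ if $D$ is a square modulo $16$.
\end{prop}

\begin{proof}
Choose $\fp$ and $\chi$ as in Lemma~\ref{lem:character}, with $l$ odd. Consider pairs consisting of a generator $\xi$ of $\Z_2(1)$ and an isomorphism $L_\fp\to T_\fp A$ under which the Weil pairing becomes $\psi\cdot\xi$. These form a torsor over $\calM$ under $\GSp(L_\fp)=K_\fp\rtimes\{\theta_\nu\}$. By the lemma this group acts on $\Z/4$ by affine maps,
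\[
\gamma\theta_\nu\colon x\longmapsto\nu x+\chi(\gamma).
\]
The \'etale sheaf associated to the linear part of the action is $\mu_4$. The sheaf associated to the action itself is therefore a $\mu_4$-torsor on $\calM$. The automorphism $-1$ acts on it as translation by $\chi(-1)=2$, that is, by $-1\in\mu_4$. The line bundle obtained from the inclusion $\mu_4\subset\mathbb G_m$ is odd.

Now write $\calO_D=\Z[x]/(x^2+bx+c)$. As $4(x^2+bx+c)=(2x+b)^2-D$, there is a ring homomorphism $\calO_D\to\Z/4$ when $D$ is a square modulo $16$. Then $T_2A\otimes_{\calO_D}\Z/4$ is free of rank $2$ over $\Z/4$, and the Weil pairing identifies its determinant with $\mu_4$. The same construction applies to this sheaf, with $\delta$ in place of $\chi$.
\end{proof}

\section{The obstruction in dimension at least three}\label{sec:higher}

We first show that simple runs of odd length account for all the relevant local characters.

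\begin{lemma}\label{lem:local}
Let $\chi\colon\widetilde K_\fp\to\C^\times$ be a continuous character. Suppose that either
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\fp\mid2$ and $\chi$ is genuine, or
\item $\chi$ factors through $K_\fp$ and $\chi(-1)=-1$.
\end{enumerate}
Then $F_\fp=\Q_2$, and $\fa$ has a simple run of odd length at $\fp$.
\end{lemma}

\begin{proof}
The metaplectic cover splits uniquely over the $F_\fp$-points of each unipotent subgroup of $G$. We identify unipotent elements with these lifts, which are compatible with conjugation.

Fix $i$, and let $x(t)$ and $y(t)$ be the upper and lower elementary matrices of the plane with basis $e_i,f_i$. For $u\in\calO_\fp^\times$ put
\[
w(u)=x(u)y(-u^{-1})x(u),\qquad h_i(u)=w(u)w(1)^{-1}.
\]
Then $h_i(u)$ lifts $\mathrm{diag}(u,u^{-1})$. The element $h_i(u)h_i(v)h_i(uv)^{-1}$ is $1$ or $z$ according as the Hilbert symbol $(u,v)_\fp$ is $1$ or $-1$; see \cite{Moo}.

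Let $\phi_i(t)=\chi(x(t))$, an additive character of $\calO_\fp$. Conjugating by $w(1)$ and $h_i(u)$ gives $\chi(y(-t))=\phi_i(t)$ and $\phi_i(u^2t)=\phi_i(t)$. Hence $\chi(w(u))=\phi_i(3u)$, and
\begin{equation}\label{eq:steinberg}
\begin{split}
\chi(h_i(u))&=\phi_i(3(u-1)),\\
\chi\bigl(h_i(u)h_i(v)h_i(uv)^{-1}\bigr)&=\phi_i(-3(u-1)(v-1)).
\end{split}
\end{equation}
Moreover $\phi_i$ is trivial on the ideal $I$ generated by the elements $u^2-1$.

Suppose that $F_\fp\ne\Q_2$. If the residue field has more than three elements then $I=\calO_\fp$. If it has three elements then $3\in I$. If it has two elements then $2\in\fp^2$, and $I$ contains the generator $(1+\pi)^2-1$ of $\fp^2$. In every case $I$ contains $6$ and all the elements $3(u-1)(v-1)$. By \eqref{eq:steinberg} we get $\chi(h_i(-1))=1$ for all $i$, which excludes (b) since $\prod_ih_i(-1)$ lifts $-1$. Over a dyadic field the Hilbert symbol is nontrivial on units, so \eqref{eq:steinberg} also excludes (a).

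Thus $F_\fp=\Q_2$. Put $\zeta_i=\phi_i(1)$. Since $8\in I$ we have $\zeta_i^8=1$, and \eqref{eq:steinberg} with $u=v=-1$ gives
\begin{equation}\label{eq:zeta}
\chi(h_i(-1))=\zeta_i^2,\qquad\chi(z)=\zeta_i^4.
\end{equation}

We now compare two planes. Let $i<j$ and $r=v_\fp(\fa_j)-v_\fp(\fa_i)$, and rescale $\psi$ so that $\psi(e_i,f_i)=1$ and $\psi(e_j,f_j)=2^r$. Define
\[
U(a,b,c)\colon v\longmapsto v+\psi(e_i,v)(ae_i+be_j)+\psi(e_j,v)(be_i+ce_j).
\]
This unipotent transformation depends additively on $(a,b,c)$, and lies in $K_\fp$ when $a,b,2^rc\in\Z_2$. The values of $\chi$ on $U(1,0,0)$ and $U(0,0,2^{-r})$ are $\zeta_i$ and $\zeta_j$. Let $\eta$ be its value on $U(0,1,0)$. The group $K_\fp$ contains the transformations
\[
(e_i,f_j)\mapsto(e_i\pm e_j,\ f_j\mp2^rf_i)\quad\text{and}\quad(e_j,f_i)\mapsto(e_j+2^re_i,\ f_i-f_j),
\]
which fix the other basis vectors. The first conjugates $U(1,0,0)$ to $U(1,\pm1,1)$, and the second conjugates $U(0,0,2^{-r})$ to $U(2^r,1,2^{-r})$. Therefore $\eta^{\pm1}\zeta_j^{2^r}=1$ and $\eta\zeta_i^{2^r}=1$, so
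\begin{equation}\label{eq:compare}
\zeta_i^{2^r}=\zeta_j^{2^r}\in\{\pm1\}.
\end{equation}

In case (a) we have $\zeta_i^4=-1$ for all $i$. Then \eqref{eq:compare} forces $r\ge2$, and every run has length one. In case (b) the numbers $\zeta_i^2$ are signs whose product is $-1$, by \eqref{eq:zeta}. Taking $r=0$ and $r=1$ in \eqref{eq:compare}, we see that these signs are constant on each run, and are $+1$ on any run which is not simple. So some simple run has odd length.
\end{proof}

\begin{prop}\label{prop:higher}
Let $g\ge3$ and $k\subset\C$. Suppose that $n[F':k]$ is even for every field factor $F'$ of $F\otimes k$. If there is an odd line bundle on $\calM_k$, then \eqref{eq:star} holds.
\end{prop}

\begin{proof}
Let $c\in H^2(\Gamma,\Z)$ be the Chern class of the bundle. By Proposition~\ref{prop:H2} we have $c=\sum r_\tau\omega_\tau$ in $H^2(\Gamma,\Q)$ for some $r_\tau\in\Q$. In $H^2(\calM_{\bar k},\Q_\ell(1))$ the group $\Gal(\bar k/k)$ fixes $c$ and permutes the $\omega_\tau$ as it permutes the embeddings. After averaging we may assume that $r_\tau$ is constant on Galois orbits.

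Represent $c$ and the $\omega_\tau$ by integral cocycles, denoted by the same letters. Then $\widetilde\Gamma$ is the set $\Gamma\times\Z^d$ with multiplication
\[
(\gamma,b)(\gamma',b')=\bigl(\gamma\gamma',\ b+b'+(\omega_\tau(\gamma,\gamma'))_\tau\bigr).
\]
A multiple of the relation $c=\sum r_\tau\omega_\tau$ holds integrally. So there is a function $f\colon\Gamma\to\Q$ with bounded denominators such that
\[
\sum r_\tau\omega_\tau(\gamma,\gamma')-c(\gamma,\gamma')=f(\gamma)+f(\gamma')-f(\gamma\gamma').
\]
It follows that $\chi(\gamma,b)=\exp\bigl(2\pi i(f(\gamma)+\sum r_\tau b_\tau)\bigr)$ is a character of $\widetilde\Gamma$ of finite order. By Proposition~\ref{prop:deligne} it comes from a continuous character of $\widetilde K$, and $\chi(z)=\exp(2\pi ir_\tau)$ for every $\tau$.

If $\chi$ is genuine, we apply Lemma~\ref{lem:local}(a) at any prime above $2$. Otherwise all the $r_\tau$ are integers. The class $c-\sum r_\tau\omega_\tau\in H^2(\Gamma,\Z)$ is then torsion, so it is the Chern class of a character $\chi_0$ of $\Gamma$ of finite order. Restriction of a Chern class to $H^2(\{\pm1\},\Z)=\Z/2$ records whether the line bundle is odd. Hence
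\[
\chi_0(-1)=-(-1)^{n\sum r_\tau}=-1,
\]
because the Galois orbits have sizes $[F':k]$. By Proposition~\ref{prop:deligne}, $\chi_0$ is a finite product of continuous characters of the groups $K_\fp$. One of these is nontrivial on $-1$, and Lemma~\ref{lem:local}(b) applies.
\end{proof}

\begin{rem}
If some $n[F':k]$ is odd, the determinant of the corresponding summand of the Hodge bundle is an odd line bundle on $\calM_k$. So for $g\ge3$, Propositions~\ref{prop:exists} and \ref{prop:higher} decide whether $\alpha_k$ vanishes for every $k\subset\C$.
\end{rem}

\section{The obstruction for abelian surfaces}\label{sec:surfaces}

\subsection{Siegel modular threefolds}

\begin{prop}\label{prop:siegel2}
If $4\nmid t$, there is no odd line bundle on $\calA_{(1,t)}$ over $\C$.
\end{prop}

\begin{proof}
Take $L=\Z[i]^2$, with $\psi$ the imaginary part of the hermitian form $H(x,y)=x_1\bar y_1-tx_2\bar y_2$. This lattice has type $(1,t)$.

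The equation $H(v,v)=-1$ reads $|v_1|^2=t|v_2|^2-1$. It is soluble over $\Z_p$ for odd $p$, with $v_2=0$. It is soluble over $\Z_2$ too, since one of $t-1$ and $2t-1$ is $1$ modulo $4$. An indefinite integral quadratic form in four variables represents every nonzero integer which it represents locally \cite[Chapter~9, Theorem~1.5]{Cas}. So there is a solution $v\in L$. Then $L$ is the orthogonal sum of $\Z[i]v$ and some $\Z[i]w$, and comparing determinants gives $H(w,w)=t$.

The map $\gamma(x)=\bar x_1v+\bar x_2w$ satisfies $H(\gamma x,\gamma y)=-\overline{H(x,y)}$, so it lies in $\Gamma$. If $J\in\Gamma$ is multiplication by $i$, then $\gamma J\gamma^{-1}=-J$. Since $J$ has finite order, its fixed locus in $\mathfrak H_2$ is nonempty and connected. Given a line bundle on the stack, $J$ therefore acts on all the fibres over this locus by the same root of unity. The element $\gamma$ preserves the locus, so $-J$ acts by that root of unity as well. Hence the bundle is not odd.
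\end{proof}

\subsection{Hilbert modular surfaces}
Let $p$ be an odd prime, $B$ the quaternion algebra over $\Q$ of discriminant $2p$, and $\calO_B$ a maximal order. Let $\mathcal X_B$ be the stack of abelian surfaces with an action of $\calO_B$, and let $X_B$ be its coarse space. Jordan and Livn\'e \cite[Theorem~5.6]{JL} proved that $X_B(\Q_2)\ne\emptyset$ if $p\equiv3\pmod4$, and that $X_B(\Q_p)\ne\emptyset$ if $p\equiv1\pmod4$.

\begin{lemma}\label{lem:shimura}
There is no odd line bundle on $\mathcal X_B$ over $\Q$.
\end{lemma}

\begin{proof}
Choose $\ell\in\{2,p\}$ with $X_B(\Q_\ell)\ne\emptyset$. As $X_B$ is a smooth curve this set is infinite, so it contains a point with automorphism group $\{\pm1\}$. If there were an odd line bundle, Lemma~\ref{lem:odd} would give an abelian surface over $\Q_\ell$ with an action of $\calO_B$ defined over $\Q_\ell$. As in \cite{Jor}, this is impossible: the division algebra $B\otimes\Q_\ell$ would act on its two-dimensional Lie algebra.
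\end{proof}

\begin{prop}\label{prop:hilbert2}
Suppose that $D$ is not a square modulo $16$, and let $F=\Q(\sqrt D)$. There is no odd line bundle over $\Q$ on either of the following stacks:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item the stack $\calM$ with $n=1$ and any type $\fa$, when $D$ is fundamental;
\item the stack $\calM_D$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:shimura} it suffices to find a morphism from some $\mathcal X_B$ to the given stack which is defined over $\Q$ and takes $-1$ to $-1$.

The hypothesis on $D$ says that $2$ does not split in $F$ and that the conductor $f$ of $\calO_D$ is odd. Put $\fa=\calO$ in case (b), and let $a=\Nm\fa$. By Dirichlet's theorem there is a prime $p\nmid2aD$ such that $(D,-2pa)_2=-1$ and such that, for every odd prime $\ell\mid D$,
\[
(D,-2pa)_\ell=1\ \text{ in case (a)},\qquad-2p\in\Z_\ell^{\times2}\ \text{ in case (b)}.
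\]
Indeed, at a prime ramified in $F$ the symbol $(D,\cdot)$ is nontrivial on units. If $2$ is inert, the condition at $2$ is automatic, as $v_2(a)$ is even.

Let $B=F\oplus F\mu$ be the quaternion algebra with $\mu^2=-2pa$ and $\mu x=\bar x\mu$ for $x\in F$. It is ramified at $2$, and split at $\infty$ and at the odd primes dividing $D$. It is also split at each prime $\ell\nmid2pD$, since either $\ell$ splits in $F$ or $v_\ell(a)$ is even. By reciprocity $B$ has discriminant $2p$. Choose a maximal order $\calO_B\supset\calO$ and put
\[
E(x,y)=\tr(\mu x\bar y).
\]
This form is alternating, and left multiplication by $F$ is self-adjoint for it.

We claim that there are a right $\calO_B$-lattice $\Lambda\subset B$ and $t\in\Q_{>0}$ such that $(\Lambda,tE)$ is the lattice attached to our stack in Section~\ref{sec:moduli}. The Pfaffian of $E$ on $\calO_B$ is $\pm2p\Nm(\mu)=\pm4p^2a$. So the type of $(\calO_B,E)$ is a fractional ideal $\fb$ of norm $4p^2a$. A fractional ideal of $F$ whose norm is a square is a rational multiple of a square, as one checks prime by prime. Thus $\fa=t\mathfrak c^2\fb$ for some $t\in\Q_{>0}$ and some fractional ideal $\mathfrak c$. Taking $\Lambda=\mathfrak c\calO_B$ proves the claim in case (a).

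In case (b) we modify this lattice at each prime $\ell\mid f$. Identify $\calO_B\otimes\Z_\ell$ with $\mathrm M_2(\Z_\ell)$, and write $\mu^2=s^2$ with $s\in\Z_\ell^\times$. The space of column vectors is free of rank one over $F\otimes\Q_\ell$, and $\mu/s$ is a semilinear involution of it. We may therefore identify it with $F\otimes\Q_\ell$ in such a way that $\mu/s$ is conjugation. For matrices $x$ and $y$ with columns $x_1,x_2$ and $y_1,y_2$, the form
\[
E(x,y)=\det(\mu x_1,y_2)-\det(\mu x_2,y_1)
\]
is then a constant multiple of $\Tr\bigl((x_1y_2-x_2y_1)/\sqrt D\bigr)$. Replace $\Lambda\otimes\Z_\ell$ by the set of matrices with both columns in $\calO_D\otimes\Z_\ell$. After multiplying $t$ by a power of $\ell$, the form $tE$ is unimodular on this lattice. Doing this for all $\ell\mid f$ gives a unimodular lattice whose ring of multipliers in $F$ is $\calO_D$, as claimed.

Now send an object $A$ of $\mathcal X_B$ to $A'=\Lambda\otimes_{\calO_B}A$. Over $\C$ we have $H_1(A,\Z)\cong\calO_B$, so $H_1(A',\Z)\cong\Lambda$. The complex structure is right multiplication by an element of $B\otimes\R$ of square $-1$. Since $\mu^2<0$, one of $\pm tE$ is a Riemann form. Every rational alternating form on $B$ with adjoint involution $b\mapsto\mu^{-1}\bar b\mu$ is a multiple of $E$. So this polarization of $A'$ is determined by its degree and by the involution it induces on $B$, and it descends to $\mathcal X_B$ over $\Q$. This gives the required morphism.
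\end{proof}

\section{Proofs of the main theorems}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:mestre}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:odd}, each of (i) and (ii) is equivalent to the existence of an odd line bundle on $\calM$ over $\Q$. If $g$ is odd we take the determinant of the Hodge bundle, and if \eqref{eq:star} holds we use Proposition~\ref{prop:exists}.

Suppose that $g$ is even and \eqref{eq:star} fails. If $g\ge4$, there is no odd line bundle by Proposition~\ref{prop:higher}. If $g=2$ and $F=\Q$, the type is a multiple of $(1,t)$ with $4\nmid t$, and Proposition~\ref{prop:siegel2} applies. If $g=2$ and $F$ is quadratic, then $2$ does not split in $F$, and Proposition~\ref{prop:hilbert2}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mestre}]
The generic point of $Y_-(D)$ corresponds to a genus $2$ curve with automorphism group $\{\pm1\}$. Passing from a curve to its polarized Jacobian is an isomorphism on $\mu_2$-gerbes, and so is forgetting the action of $\calO_D$. Hence the Mestre conic has a point over $\Q(Y_-(D))$ if and only if the generic gerbe of $\calM_D$ is neutral. Now apply Lemma~\ref{lem:odd} with Propositions~\ref{prop:exists} and \ref{prop:hilbert2}(b).
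\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}
The index is a power of $2$. By Lemma~\ref{lem:odd} it is the largest one which divides the rank of every odd sheaf.

\begin{proof}[Proof of Theorem~\ref{thm:index}(i)]
We work over $\C$ and assume that $d_1=1$. We first reduce to the case where every $d_i$ is odd. If exactly $b$ of them are even, the $2$-part of $\ker\lambda$ is a symplectic space $\F_2^{2b}$. Dividing $A$ by a Lagrangian subspace gives a polarized abelian variety $A'$ whose type consists of the odd parts of the $d_i$. Conversely, $A$ and the subspace are recovered from $A'$ and an isotropic subspace of $A'[2]$ of dimension $b$. In a symplectic space over $\F_2$, the number of isotropic subspaces of any possible dimension is odd. So the two stacks have a common finite \'etale cover, of odd degree over each. Pulling back and pushing forward odd sheaves shows that their indices agree.

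Now let all the $d_i$ be odd. The Hodge bundle shows that the index divides $g$. To see that it divides $2m$, choose an odd prime $p$ such that some value occurs among the $v_p(d_i)$ with a multiplicity $m'$ satisfying $v_2(m')=v_2(m)$. This is possible because $m$ is the greatest common divisor of all these local multiplicities. Reducing the corresponding diagonal block modulo $p$ gives a homomorphism $\Gamma\to\Sp_{2m'}(\F_p)$.

Let $Q$ be a Sylow $2$-subgroup of $\SL_2(\F_p)$. It is a generalized quaternion group, so it has a two-dimensional representation on which $-1$ acts by $-1$. Let $P=\prod_jQ\wr S_{2^j}$, where $m'=\sum_j2^j$ is the binary expansion. The $2$-part of $|\Sp_{2m'}(\F_p)|$ is that of $(p^2-1)^{m'}m'!$, so $P$ is a subgroup of odd index. Its smallest factor gives a representation of dimension $2^{v_2(m)+1}$ on which $-1$ acts by $-1$. The induced representation of $\Sp_{2m'}(\F_p)$ defines an odd bundle whose rank is an odd multiple of $2^{v_2(m)+1}$. Thus the index divides $2m$.

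Conversely, let $2^a$ divide $\gcd(g,2m)$, with $a\ge1$, and put $N=2^{a-1}$. The type is obtained by repeating $N$ times each entry of a type $\mathbf d_0$ of even length. There is a morphism
\[
\calA_{\mathbf d_0}\longrightarrow\calA_{(d_1,\dots,d_g)},\qquad A\longmapsto A\otimes\Z^N.
\]
Let $H\subset\mathrm O_N(\Z)$ be the tensor product of $a-1$ copies of the dihedral group $\mathrm O_2(\Z)$, with $H=\{\pm1\}$ if $a=1$. The only irreducible representation of $H$ on which $-1$ acts by $-1$ is $\C^N$.

Let $\mathcal F$ be an odd coherent sheaf on the target. Since the target is smooth, the rank of $\mathcal F$ is the alternating sum of the ranks of the cohomology sheaves of its derived pullback. The group $H$ acts on $A\otimes\Z^N$, and hence on each of these sheaves. So each has the form $\mathcal F_0\otimes\C^N$, where $\mathcal F_0$ is an odd sheaf on $\calA_{\mathbf d_0}$. The type $\mathbf d_0$ does not satisfy \eqref{eq:star}, so $\mathcal F_0$ has even rank by Lemma~\ref{lem:odd} and Propositions~\ref{prop:higher} and \ref{prop:siegel2}. Therefore $2N=2^a$ divides the rank of $\mathcal F$.
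\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}(ii)]
By Corollary~\ref{cor:hilbert} it suffices to construct an odd bundle over $\Q$ whose rank is $2$ modulo $4$. We use the parity operator of the finite Heisenberg group. Choose a prime $\mathfrak q$ of $F$ which is inert in $F(\sqrt2)$ and lies above an odd rational prime $p$, unramified in $F$ and prime to $\Nm\fa_1$. Its norm $q$ satisfies $q\equiv\pm3\pmod8$.

The Weil pairing $e\colon A[\mathfrak q]\times A[\mathfrak q]\to\mu_p$ is nondegenerate. Let $\mathcal B$ be the sheaf of algebras on $\calM$ which \'etale locally has a basis $[v]$ indexed by $v\in A[\mathfrak q]$, with
\[
[v][w]=e(v,w)^{(p+1)/2}[v+w].
\]
\'Etale locally $\mathcal B\cong\End(V)$, where $V$ is the Schr\"odinger representation, of rank $q$. The global section $\sigma=q^{-1}\sum_v[v]$ satisfies $\sigma^2=1$ and $[v]\sigma=\sigma[-v]$. Its trace on $V$ is $1$, so its eigenspaces $V_\pm$ have ranks $(q\pm1)/2$.

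The automorphism $-1$ sends $[v]$ to $[-v]$, so it acts on $\mathcal B$ as conjugation by $\sigma$. Hence $(1-\sigma)\mathcal B(1+\sigma)$ is an odd bundle on $\calM$. Locally it is $\Hom(V_+,V_-)$, so its rank is $(q^2-1)/4\equiv2\pmod4$, as required.
\end{proof}

\end{document}
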